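\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Exp}{Exp}
\newcommand{\R}{\mathbb{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{On a short proof of a Descartes' rule of signs for hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feliu and Telek proved that if the support of a signomial has a strict separating vector, then the region of the positive orthant where the signomial is negative is non-empty, contractible, and dense in the region where it is non-positive. We give a short proof that needs no auxiliary lemma. On logarithmic scale, and after division by a monomial, the signomial becomes a function $g$ that decreases along the separating vector $v$, and $y\mapsto y+v/g(y)$ is a diffeomorphism from the negative region onto $\R^n$. We also give brief, self-contained proofs of the three other criteria of Feliu and Telek.

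\medskip
\emph{Keywords:} signomial; separating hyperplane; connectivity; monotone function
\end{abstract}

\maketitle

\section{Introduction}

By Descartes' rule of signs, which dates from 1637, a real polynomial whose coefficients change sign $k$ times has at most $k$ positive roots. For $k=1$ there is a very direct reason: after division by a power of the variable whose exponent lies at the sign change, the polynomial is monotone. This division underlies Laguerre's proof of the rule from 1883 \cite{Laguerre}.

In several variables, one line of work bounds the number of positive solutions of a square system, see \cite{BD,Bihan}. Feliu and Telek \cite{FT} started a second one. They consider a single polynomial $f$ with real exponents, and bound the number of connected components of
\[ f^{-1}(\R_{<0})=\{x\in\R^n_{>0}\mid f(x)<0\} \]
using only the exponent vectors and the signs of the coefficients. Their main theorem \cite[Theorem 3.6]{FT} is the analogue of the case $k=1$. Suppose that a hyperplane separates the exponents of the positive terms from those of the negative terms. Exponents of both kinds may lie on the hyperplane, but the exponent of at least one negative term must lie off it. Then $f^{-1}(\R_{<0})$ is non-empty and contractible, and its closure in $\R^n_{>0}$ is $f^{-1}(\R_{\leq0})$. Both the connectivity and the closure statement are used to study multistationarity of reaction networks \cite{TF,KT}.

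The proof in \cite{FT} passes to an auxiliary polynomial, perturbs the normal vector of the hyperplane to a basis of separating vectors, and retracts the negative region onto a translate of the cone they span. Separating hyperplanes were studied further by Telek \cite{Telek} and by Deng, Rojas and Telek \cite{DRT}, but we know of no other proof of the full theorem.

Here we replace this construction by one explicit map, which shows the stronger statement that $f^{-1}(\R_{<0})$ is diffeomorphic to $\R^n$ (Theorem~\ref{Thm_Main}). The argument uses only one-variable calculus and the inverse function theorem. Even the latter can be avoided if one wants just the original statement (Remark~\ref{Rem_Contraction}).

Section~\ref{Sec_Prelim} recalls the definitions. Section~\ref{Sec_Mono} proves the main theorem, followed by a variant for non-strict separation and the criterion of \cite{FT} for at most two components. Section~\ref{Sec_Convex} treats the two remaining criteria of \cite{FT}. Section~\ref{Sec_Compare} compares our arguments with the earlier ones and says which ideas are borrowed.

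\subsection*{Notation}
We write $v\cdot w$ for the standard scalar product on $\R^n$, $x^\mu$ for $x_1^{\mu_1}\cdots x_n^{\mu_n}$, and $\Exp$ for the diffeomorphism $\R^n\to\R^n_{>0}$, $y\mapsto(e^{y_1},\dots,e^{y_n})$.

\section{Preliminaries}
\label{Sec_Prelim}

We keep the terminology of \cite{FT}. A \emph{signomial} with finite \emph{support} $\sigma(f)\subseteq\R^n$ is a function
\[ f\colon\R^n_{>0}\to\R,\qquad f(x)=\sum_{\mu\in\sigma(f)}c_\mu x^\mu,\qquad c_\mu\in\R\setminus\{0\}. \]
The sets $\sigma_+(f)$ and $\sigma_-(f)$ consist of the $\mu$ with $c_\mu>0$ and with $c_\mu<0$, respectively.

\begin{definition}
A non-zero $v\in\R^n$ is a \emph{separating vector} of $\sigma(f)$ if there is $a\in\R$ with $v\cdot\mu\leq a$ on $\sigma_+(f)$ and $v\cdot\mu\geq a$ on $\sigma_-(f)$, that is,
\begin{equation}\label{eq:sep}
c_\mu\,(v\cdot\mu-a)\leq0\qquad\text{for all }\mu\in\sigma(f).
\end{equation}
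It is \emph{strict} if $a$ can be chosen so that, in addition, $v\cdot\beta>a$ for some $\beta\in\sigma_-(f)$.
\end{definition}

Nothing is lost by excluding $v=0$. The zero vector meets the strict condition only if all coefficients are negative, and then every vector meets it.

For $p\in\R^n$, dividing $f$ by $x^p$ and passing to logarithmic scale gives
\begin{equation}\label{eq:g}
g_p\colon\R^n\to\R,\qquad g_p(y)=e^{-p\cdot y}f(\Exp(y))=\sum_{\mu\in\sigma(f)}c_\mu e^{(\mu-p)\cdot y}.
\end{equation}
The numbers $g_p(y)$ and $f(\Exp(y))$ have the same sign. Hence the open set
\[ U:=\{y\in\R^n\mid g_p(y)<0\} \]
does not depend on $p$, and $\Exp$ maps it diffeomorphically onto $f^{-1}(\R_{<0})$.

\section{Monotonicity on logarithmic scale}
\label{Sec_Mono}

The following statement contains \cite[Theorem 3.6]{FT}.

\begin{thm}
\label{Thm_Main}
Suppose that the support of a signomial $f$ in $n$ variables has a strict separating vector. Then:
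\begin{itemize}
\item[(i)] $f^{-1}(\R_{<0})$ is diffeomorphic to $\R^n$. In particular, it is non-empty, connected and contractible.
\item[(ii)] $f^{-1}(\R_{\leq0})$ is the closure of $f^{-1}(\R_{<0})$ in $\R^n_{>0}$.
\end{itemize}
\end{thm}

\begin{proof}
Let $v,a,\beta$ be as in the definition, choose $p$ with $v\cdot p=a$, and put $g=g_p$. On a line $L=y+\R v$, the function $g$ is given by
\begin{equation}\label{eq:h}
h(t):=g(y+tv)=\sum_{\mu\in\sigma(f)}c_\mu e^{(\mu-p)\cdot y}\,e^{(v\cdot\mu-a)t}.
\end{equation}
By \eqref{eq:sep} every summand is non-increasing in $t$, and the summand of $\beta$ decreases strictly to $-\infty$. So $h$ decreases strictly to $-\infty$. In particular, if $g(y)\leq0$, then $y+tv\in U$ for all $t>0$. Thus $U$ is dense in the closed set $\{g\leq0\}$, which proves (ii).

For (i), we show that
\[ \Phi\colon U\to\R^n,\qquad \Phi(y)=y+\frac{v}{g(y)}, \]
is a diffeomorphism. The set $U\cap L$ corresponds to an interval $\tau<t<\infty$, where either $\tau=-\infty$ or $h(\tau)=0$. On this interval,
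\[ \Phi(y+tv)=y+\varphi(t)\,v,\qquad \varphi(t):=t+\frac1{h(t)},\qquad \varphi'(t)=1-\frac{h'(t)}{h(t)^2}\geq1. \]
Hence $\varphi$ increases strictly to $+\infty$. As $t\downarrow\tau$ it tends to $-\infty$, because $\varphi(t)<t$ if $\tau=-\infty$, and $1/h(t)\to-\infty$ if $h(\tau)=0$. So $\Phi$ maps $U\cap L$ bijectively onto $L$. These lines partition $\R^n$, so $\Phi$ is bijective. In a basis with last vector $v$, the Jacobian matrix of $\Phi$ is triangular with diagonal $(1,\dots,1,\varphi')$. By the inverse function theorem, $\Phi^{-1}$ is smooth.
\end{proof}

\begin{ex}
\label{Ex_Main}
The signomial of \cite[Example 3.7]{FT} is
\[ f=-x_1^4x_2^5+3x_1^3x_2^4-x_1^3x_2^2-x_1^2x_2^3+x_1x_2^2-3x_1x_2+x_2. \]
Take $v=(1,-1)$, $a=-1$ and $p=(0,1)$. The lines parallel to $v$ correspond to the curves $x=(e^t,ue^{-t})$ with $u>0$, and along them
\[ h(t)=(1+u-u^2+3u^3-u^4)-3e^t-ue^{2t}. \]
The bracket equals $3$ for $u=1$, so there $\tau$ is finite. It equals $-5$ for $u=3$, so there $\tau=-\infty$. Thus one cannot straighten $U$ by translating each line by its value of $\tau$. The map $\Phi$ handles both kinds of lines at once, and we never need to know how $\tau$ varies with the line.
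\end{ex}

\begin{remark}
\label{Rem_Contraction}
A contraction of $U$ can also be written down directly. Let $m(y):=|c_\beta|(v\cdot\beta-a)e^{(\beta-p)\cdot y}>0$. Applying $e^s\geq1+s$ to the summand of $\beta$ in \eqref{eq:h} gives $g(y+tv)\leq g(y)-t\,m(y)$ for $t\geq0$. Hence
\[ r(y):=y+\frac{1+|g(y)|}{m(y)}\,v \]
maps all of $\R^n$ continuously into $U$, and for $y\in U$ the segment from $y$ to $r(y)$ lies in $U$. Moving along this segment, and then along $r((1-s)y)$ for $0\leq s\leq1$, contracts $U$ to the point $r(0)$.
\end{remark}

If the separating vector is not strict, then $\sigma_-(f)$ lies in the separating hyperplane. Telek showed that the terms off the hyperplane can then be discarded without changing the number of negative components \cite[Proposition 2.5, Theorem 3.1]{Telek}. The map $\Phi$ shows that the diffeomorphism type does not change either.

\begin{cor}
\label{Cor_Face}
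Suppose that $v\neq0$ and $a$ satisfy \eqref{eq:sep}, and that $\sigma_-(f)$ is contained in $H=\{\mu\mid v\cdot\mu=a\}$. Let $f_{|H}$ be the sum of the terms of $f$ with exponent in $H$. Then $f^{-1}(\R_{<0})$ is diffeomorphic to $f_{|H}^{-1}(\R_{<0})$.
\end{cor}

\begin{proof}
The function $h$ in \eqref{eq:h} is still non-increasing. Its limit as $t\to\infty$ is now $e^{-p\cdot y}f_{|H}(\Exp(y))$. So the lines parallel to $v$ that meet $U$ fill exactly the open set $W=\{y\mid f_{|H}(\Exp(y))<0\}$. On these lines the second paragraph of the proof of Theorem~\ref{Thm_Main} applies unchanged, and $\Phi\colon U\to W$ is a diffeomorphism.
\end{proof}

Next we prove \cite[Theorem 3.8]{FT}, the analogue of two sign changes. Its hypothesis is that $v$ is a \emph{strict enclosing vector} of $\sigma(-f)$, which we spell out as in \cite[Section 2.1]{Telek}.

\begin{thm}
\label{Thm_Two}
Let $f$ be a signomial, $v\in\R^n$ and $a\leq b$. Suppose that $v\cdot\mu\in[a,b]$ on $\sigma_+(f)$, that $v\cdot\mu\notin(a,b)$ on $\sigma_-(f)$, and that $\sigma_-(f)$ contains a point with $v\cdot\mu<a$ and a point with $v\cdot\mu>b$. Then $f^{-1}(\R_{<0})$ has at most two connected components.
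\end{thm}

\begin{proof}
Deleting the negative terms with $v\cdot\mu\leq b$ gives a signomial $f_1\geq f$ with strict separating vector $v$. By Theorem~\ref{Thm_Main} and the first paragraph of its proof, $U_1:=\{f_1\circ\Exp<0\}$ is a connected subset of $U$ that meets every half-line with direction $v$. Symmetrically, some connected $U_2\subseteq U$ meets every half-line with direction $-v$. It therefore suffices to show that for each $y\in U$, one of the two half-lines $y\pm\R_{\geq0}v$ lies in $U$.

Choose $p$ with $v\cdot p=\frac{a+b}2$, and put $d=\frac{b-a}2$ and $h(t)=g_p(y+tv)$. Then
\[ h''(t)-d^2h(t)=\sum_{\mu\in\sigma(f)}c_\mu(v\cdot\mu-a)(v\cdot\mu-b)\,e^{(\mu-p)\cdot(y+tv)}<0, \]
as no summand is positive and some are negative. If both half-lines left $U$, then, since $h(0)<0$, the function $h$ would have a local minimum with $h<0$. At that point $h''-d^2h\geq0$, a contradiction.
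\end{proof}

\section{Convexity of signomials}
\label{Sec_Convex}

The two remaining criteria are \cite[Theorems 3.4 and 4.6]{FT}. The first follows from a standard observation in signomial optimization, see for instance \cite{CS}.

\begin{thm}
\label{Thm_One}
If $\sigma_-(f)$ has at most one element, then $U$ is convex.
\end{thm}

\begin{proof}
If $\sigma_-(f)$ is empty, so is $U$. If $\sigma_-(f)=\{\beta\}$, then $g_\beta$ is a constant plus a positive combination of exponentials of linear forms. So $g_\beta$ is convex, and hence so is $U=\{g_\beta<0\}$.
\end{proof}

Now let $P\subseteq\R^n$ be an $n$-simplex with vertices $p_0,\dots,p_n$. Every $\mu\in\R^n$ can be written uniquely as $\sum_{i=0}^n\lambda_i(\mu)p_i$ with $\sum_{i=0}^n\lambda_i(\mu)=1$. The union $P^-$ of the \emph{negative vertex cones} of $P$ consists of the $\mu$ for which there is an index $k$ with $\lambda_i(\mu)\leq0$ for all $i\neq k$.

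\begin{thm}
\label{Thm_Simplex}
If $\sigma_-(f)\subseteq P$ and $\sigma_+(f)\subseteq P^-$, then $f^{-1}(\R_{<0})$ is homeomorphic to a convex set. Hence it is contractible unless it is empty.
\end{thm}

\begin{proof}
The substitution $z_i=x^{p_i-p_0}$, $i=1,\dots,n$, is linear and invertible on logarithmic scale, so it is a homeomorphism of $\R^n_{>0}$. It gives
\[ x^{-p_0}f(x)=\sum_{\mu\in\sigma(f)}c_\mu\, z_1^{\lambda_1(\mu)}\cdots z_n^{\lambda_n(\mu)}, \]
and it suffices to show that each term is convex in $z$. Fix $\mu$ and write $\lambda_i=\lambda_i(\mu)$. The second derivative of the term at $z$ in a direction $u\in\R^n$ is $c_\mu z_1^{\lambda_1}\cdots z_n^{\lambda_n}\,Q$, where
\[ Q=\Big(\sum_{i=0}^n\lambda_iw_i\Big)^2-\sum_{i=0}^n\lambda_iw_i^2,\qquad w_0=0,\quad w_i=\frac{u_i}{z_i}\quad(i\geq1). \]
Because $\sum_i\lambda_i=1$, adding the same constant to $w_0,\dots,w_n$ does not change $Q$. If $c_\mu<0$, then all $\lambda_i\geq0$, and shifting so that $\sum_i\lambda_iw_i=0$ shows $Q\leq0$. If $c_\mu>0$, then there is $k$ with $\lambda_i\leq0$ for $i\neq k$, and shifting so that $w_k=0$ shows $Q\geq0$. In both cases $c_\mu Q\geq0$.
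\end{proof}

\section{Comparing the proofs}
\label{Sec_Compare}

The original proof of \cite[Theorem 3.6]{FT} has four stages:
\begin{itemize}
\item Descartes' rule for real exponents shows that a half-line which starts in $U$ and has a separating direction stays in $U$ \cite[Lemmas 3.1 and 3.3]{FT}.
\item The negative terms on the hyperplane are deleted, which gives an auxiliary signomial whose support is separated with a gap.
\item The vector $v$ is perturbed to a basis of separating vectors of the auxiliary support, with $v$ in the interior of their cone \cite[Proposition 3.5]{FT}.
\item A translate of this cone is shown to lie in $U$ and to be a strong deformation retract of $U$.
\end{itemize}
In Theorem~\ref{Thm_Main}, the first stage reduces to reading off the signs in \eqref{eq:h}, and the formula for $\Phi$ replaces the other three. The terms on the hyperplane, which force the second stage, are constants in \eqref{eq:h} and need no attention. The saving comes from using the values of $g$ along a line, whereas Descartes' rule controls only its sign.

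The closest later argument is that of \cite[Proposition 2.5]{Telek}, which pushes a path into $U$ along $v$ by means of Descartes' rule, the implicit function theorem and compactness. It compares numbers of connected components and does not address contractibility.

Several of our ingredients are borrowed. Restricting $f$ to lines with direction $v$ on logarithmic scale is the idea of \cite{FT}, and the division by $x^p$ is Laguerre's device. Condition \eqref{eq:sep} is used in \cite[Section 3]{DRT} to exclude singular zeros. Sending the boundary of $\{g<0\}$ to infinity by $y\mapsto(y,1/g(y))$ is also standard. What we add is the observation that, by monotonicity, the linear map $(y,s)\mapsto y+sv$ takes this graph diffeomorphically onto $\R^n$.

For the other criteria the changes are smaller. In Theorem~\ref{Thm_Two}, the reduction to two truncations of $f$ comes from \cite{FT}, and a second derivative test takes the place of Descartes' rule. In Theorem~\ref{Thm_Simplex}, the change of variables comes from \cite{FT}, where the convexity of the terms is quoted from \cite[Theorem 7]{MF}. We check this convexity directly in barycentric coordinates.

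\begin{thebibliography}{99}

\bibitem{Bihan}
F.~Bihan, \emph{Descartes' rule of signs for polynomial systems}, arXiv:2610.06435 (2026).

\bibitem{BD}
F.~Bihan and A.~Dickenstein, \emph{Descartes' rule of signs for polynomial systems supported on circuits}, Int. Math. Res. Not. (2017), no.~22, 6867--6893.

\bibitem{CS}
V.~Chandrasekaran and P.~Shah, \emph{Relative entropy relaxations for signomial optimization}, SIAM J. Optim. 26 (2016), 1147--1173.

\bibitem{DRT}
W.~Deng, J.~M.~Rojas and M.~L.~Telek, \emph{Viro's patchworking and the signed reduced A-discriminant}, arXiv:2403.08497 (2024).

\bibitem{FT}
E.~Feliu and M.~L.~Telek, \emph{On generalizing Descartes' rule of signs to hypersurfaces}, Adv. Math. 408 (2022), 108582; arXiv:2107.10002.

\bibitem{KT}
N.~Kaihnsa and M.~L.~Telek, \emph{Connectivity of parameter regions of multistationarity for multisite phosphorylation networks}, arXiv:2403.16556 (2024).

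\bibitem{Laguerre}
E.~Laguerre, \emph{M\'emoire sur la th\'eorie des \'equations num\'eriques}, J. Math. Pures Appl. (3) 9 (1883), 99--146.

\bibitem{MF}
C.~D.~Maranas and C.~A.~Floudas, \emph{Finding all solutions of nonlinearly constrained systems of equations}, J. Global Optim. 7 (1995), 143--182.

\bibitem{Telek}
M.~L.~Telek, \emph{Geometry of the signed support of a multivariate polynomial and Descartes' rule of signs}, arXiv:2310.05466 (2023).

\bibitem{TF}
M.~L.~Telek and E.~Feliu, \emph{Topological descriptors of the parameter region of multistationarity: deciding upon connectivity}, PLOS Comput. Biol. 19 (2023), no.~3.

\end{thebibliography}

\end{document}
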